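\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hkcut}{\textsc{Hypergraph-$k$-Cut}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Tight bounds for differentially private hypergraph min-cut\\ and $k$-cut for fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum cut and minimum $k$-cut in $n$-vertex hypergraphs of arbitrary rank under $(\eps,\delta)$-differential privacy, where each hyperedge is one private record. In graphs, the optimal additive error is $\Theta(\log n/\eps)$ for fixed $k$. The algorithms that achieve it depend on a polynomial bound on the number of near-minimum cuts. Hypergraphs admit no such bound, and to our knowledge nothing better than the $O(n/\eps)$ error of the exponential mechanism was known for them, even for $k=2$.

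We determine the optimal error up to a constant factor for every fixed $k\ge2$. For $\eps\le 1$ and $\delta\le\min\{1/n,\eps^2\}$, it is
\[
\Theta\left(\frac{L\log n}{\eps\log L}\right),\qquad\text{where } L=\min\{n,\ln(1/\delta)\}.
\]
In particular, it is $\Theta(\log^2 n/(\eps\log\log n))$ when $\delta$ is inverse polynomial in $n$, and we achieve this in polynomial time. Under pure privacy it is $\Theta(n/\eps)$. For $k=2$, our algorithm applies to every symmetric submodular function of bounded sensitivity. The upper bound comes from a structural result that singles out a small set of near-optimal solutions in a way that is stable under changes to the hypergraph.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \hkcut{} is a hypergraph $G$ on a vertex set $V$ of size $n$, with non-negative weights on its hyperedges. The integer $k\ge2$ is fixed. A \emph{$k$-partition} splits $V$ into $k$ non-empty parts, and its \emph{cost} is the total weight of the hyperedges that meet more than one part. We seek a $k$-partition of least cost, and we denote this cost by $\opt_k(G)$. The case $k=2$ is global minimum cut. This work asks how close to $\opt_k(G)$ an algorithm can get if it has to keep the hyperedges private.

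\mypara{Motivations and Related Problems.}
Minimum cut in graphs was among the first combinatorial problems to be studied under differential privacy. Gupta, Ligett, McSherry, Roth, and Talwar \cite{GLMRT10} showed that its optimal additive error is $\Theta(\log n/\eps)$. Chandra, Dinitz, Fan, and Zou \cite{CDFZ24} extended this to $\Theta(k\log n/\eps)$ for graph $k$-cut. These errors are surprisingly small, since minimum $s$-$t$ cut requires error linear in $n$ \cite{DMN23}. There are two reasons to ask what happens in hypergraphs.

The first is that a private record often involves many vertices. Examples are the items in a purchase and the participants in a conversation. Such a record is a single hyperedge, and its size need not be bounded.

The second is that the graph algorithms rest on a property that hypergraphs lack. They add edges to raise the minimum cut, and then use the fact that a graph has only polynomially many near-minimum cuts \cite{Kar93}. If $V$ itself is the only hyperedge, then every cut is minimum. So it was unclear whether private hypergraph min-cut behaves like global minimum cut in graphs or like $s$-$t$ cut. The same question arises for symmetric submodular functions, which include hypergraph cut functions.

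\mypara{The Private Problem.}
The vertex set is public, and an absent hyperedge has weight zero. Two hypergraphs on $V$ are \emph{neighbors} if they differ only in the weight of one hyperedge, and by at most $1$. A randomized algorithm $\mathcal M$ is \emph{$(\eps,\delta)$-private} \cite{DMNS06,DR14} if
\[
\Pr[\mathcal M(G)\in\A]\le e^{\eps}\Pr[\mathcal M(G')\in\A]+\delta
\]
for all neighbors $G,G'$ and all sets $\A$ of outputs. The case $\delta=0$ is \emph{pure} privacy. The algorithm must output a $k$-partition, and its \emph{error} is the cost of this partition minus $\opt_k(G)$.

\subsection{Results}

Throughout, $k$ is fixed, $n$ is sufficiently large in terms of $k$, and asymptotic notation hides constants that depend only on $k$. Running times assume exact real arithmetic, including logarithms and exponentials, and exact sampling from an explicitly given finite distribution.

The exponential mechanism \cite{MT07}, applied to the at most $k^n$ partitions, is $(\eps,0)$-private and has error $O(n/\eps)$ with probability at least $0.9$. We are not aware of a better bound for hypergraphs of arbitrary rank, for any $k\ge 2$ and any running time. Our first result makes the error polylogarithmic in $n$ and $1/\delta$.

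\begin{theorem}\label{thm:upper}
Let $0<\eps\le1$ and $e^{-n}\le\delta\le1/n$, and put $L=\ln(1/\delta)$. There is an $(\eps,\delta)$-private algorithm for \hkcut{} whose error is always
\[
O\left(\frac{L\log n}{\eps\log L}\right).
\]
Its running time is polynomial in the size of the hypergraph and $1/\delta$.
\end{theorem}

Our second result shows that this error is optimal.

\begin{theorem}\label{thm:lower}
Let $0<\eps\le1$ and $0\le\delta\le\min\{1/n,\eps^2\}$, and put $L=\min\{n,\ln(1/\delta)\}$. For every $(\eps,\delta)$-private algorithm for \hkcut{}, there is an $n$-vertex hypergraph $G$ with integer weights and $\opt_k(G)=0$ on which, with probability at least $1/2$, the error is
\[
\Omega\left(\frac{L\log n}{\eps\log L}\right).
\]
\end{theorem}

Theorem \ref{thm:upper} matches this bound when $\delta\ge e^{-n}$, and the exponential mechanism matches it when $\delta<e^{-n}$. Thus hypergraphs are strictly harder than graphs. The gap is a factor of $\Theta(\log n/\log\log n)$ for inverse-polynomial $\delta$, and it is exponential under pure privacy. Since the hard instances have optimum zero, allowing a multiplicative approximation does not help.

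For $k=2$, the algorithm needs only symmetry and submodularity.

\begin{theorem}\label{thm:submod}
Suppose that each dataset defines a symmetric submodular function $f:2^V\to\mathbb R$, and that neighboring datasets define functions $f,f'$ with $|f(X)-f'(X)|\le1$ for all $X$. Let $\eps,\delta,L$ be as in Theorem \ref{thm:upper}. There is an $(\eps,\delta)$-private algorithm that always returns a set $\emptyset\ne X\subsetneq V$ with
\[
f(X)\le\min_{\emptyset\neq Y\subsetneq V}f(Y)+O\left(\frac{L\log n}{\eps\log L}\right).
\]
Its running time and its number of evaluations of $f$ are polynomial in $n$ and $1/\delta$.
\end{theorem}

\subsection{Technical overview and main structural result}

\mypara{Notation and background.}
For $X\subseteq V$, let $d(X)$ be the total weight of the hyperedges that meet both $X$ and $V\setminus X$. Let $G[X]$ be the hypergraph on $X$ formed by the hyperedges contained in $X$. We fix a \emph{root} $r\in V$ that does not depend on the hyperedges, and we write $X-r$ for $X\setminus\{r\}$. For $h\ge2$ and $U\subseteq V-r$, let $c_h(U)$ be the least cost of an $h$-partition in which $V\setminus U$ is one of the parts. It is $\infty$ if $|U|<h-1$, and otherwise
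\begin{equation}\label{eq:c}
c_h(U)=d(U)+\opt_{h-1}(G[U]),
\end{equation}
where $\opt_1=0$. We abbreviate $c_k$ to $c$, and we put $\U=\{U\subseteq V-r:|U|\ge k-1\}$. Then $\opt_k(G)=\min_{U\in\U}c(U)$. A \emph{transversal} of a family is a set that meets all its members.

By (\ref{eq:c}), it is enough to select privately a set $X$ with small $c(X)$ and then recurse on $G[X]$. There may be exponentially many such sets. Our main structural result replaces the cost by a score that is positive on only a few of them.

\begin{theorem}\label{thm:structure}
Let $\gamma>0$ and $K\ge1$, and put
\[
B=2k^2+1,\qquad D=\lceil e^{BK}\rceil,\qquad M=n^{17k}(8kD^2)^{8kD}.
\]
One can assign to each hypergraph $G$ on $V$ a score $\sigma_G:\U\to\mathbb R$ with the following properties.
\begin{enumerate}
\item If $G$ and $G'$ are neighbors, then $|\sigma_G(X)-\sigma_{G'}(X)|\le2$ for all $X\in\U$.
\item If $\sigma_G(X)>0$, then $c(X)\le\opt_k(G)+\gamma\,(B+(\ln n)/K)$.
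\item At most $M$ sets have positive score. These sets and their scores can be computed in time polynomial in $M$ and the size of $G$.
\item Some set has score at least $\gamma$.
\end{enumerate}
\end{theorem}

This theorem holds for all $n\ge k$. Given such a score with $\gamma$ of order $\ln(M/\delta)/\eps$, a truncated exponential mechanism privately selects a set of positive score. We can afford $D$ of order $\sqrt L$, and hence $K$ of order $\log L$. This is the source of the denominator in Theorem \ref{thm:upper}.

\mypara{Constructing the score.}
We charge each set for its size. Let $U^*$ minimize $c(U)+(\gamma/K)\ln|U|$, and let $s=|U^*|$. The charge loses at most $(\gamma/K)\ln n$ in cost. In return, every set whose cost is below $c(U^*)+B\gamma$ has more than $s/D$ vertices. We then prove two facts.

The first is that an arbitrary set of at most $s$ vertices, which we call a \emph{container}, includes few such cheap sets. The reason is that all cheap sets are large, so a small set meets all those in the container. Its intersection with a cheap set, together with $O(k)$ further terminals, identifies that set.

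The second is that polynomially many containers suffice. Each is specified by $O(k)$ terminals, and consists of the vertices that are hardest to separate from the source terminals. The set $U^*$ itself need not lie in a container in a stable way, because some of its vertices may be only loosely attached. We therefore pass to an inclusion-wise minimal cheap subset $X$ of $U^*$. If no small set of terminals held all of $X$ in the container with margin $\gamma$, then uncrossing would give a cheap proper subset of $X$.

\mypara{The lower bound.}
The hard instance is a laminar family of hyperedges with branching factor about $L$ and depth about $\log n/\log L$. Each hyperedge has weight about $L/\eps$. A cheap cut must separate two sibling hyperedges exactly. However, the children of these two can be regrouped in exponentially many ways at a small cost in privacy.

\mypara{Relation to known techniques.}
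Identifying a cut by few terminals goes back to Goldschmidt and Hochbaum \cite{GH94}. For hypergraphs, we use the partition uncrossing of Chandrasekaran and Chekuri \cite{CC20} and the minimal-transversal argument developed there and by Beideman, Chandrasekaran, and Wang \cite{BCW22a,BCW22b}. Lemmas \ref{lem:uncross} and \ref{lem:pin} are versions of their arguments, which we prove in the form that we need. The selection rule is a variant of the choosing and large-margin mechanisms \cite{BNS14,CHS14}. The counting uses a net argument in the spirit of \cite{HW87}, and the lower bound uses the packing method \cite{GLMRT10,HT10}. What is new here is the size penalty, the stable containers, the count inside a container, and the laminar hard instance.

\mypara{Organization.}
Sections \ref{sec:related} and \ref{sec:prelim} contain related work and the uncrossing lemmas. Section \ref{sec:count} counts the cheap sets in a container, and Section \ref{sec:structure} proves Theorem \ref{thm:structure}. Sections \ref{sec:algo}, \ref{sec:submod}, and \ref{sec:lower} prove Theorems \ref{thm:upper}, \ref{thm:submod}, and \ref{thm:lower}, respectively. Section \ref{sec:conclusion} lists open questions.

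\subsection{Related work}\label{sec:related}

\mypara{Private cuts in graphs.}
The algorithms of \cite{GLMRT10,CDFZ24} achieve their error under pure privacy in exponential time, and under approximate privacy in polynomial time for fixed $k$. Problems with prescribed terminals have much larger error. This includes $s$-$t$ cut and multiway cut \cite{DMN23,CDFZ24}, and Gomory--Hu trees \cite{ACD24}. Releasing all cut values also has error at least linear in $n$, even with a multiplicative tolerance; see \cite{LM26} for tight bounds.

\mypara{Hypergraphs and submodular functions.}
Without privacy, \hkcut{} is solvable in polynomial time for fixed $k$, first by a randomized algorithm \cite{CXY21} and later by a deterministic one \cite{CC20}. Symmetric submodular functions can be minimized in polynomial time \cite{Que98}. A hypergraph of rank $\rho$ has $O(2^{\alpha\rho}n^{2\alpha})$ cuts within a factor $\alpha$ of the minimum \cite{KK15}, but this says nothing when $\rho$ is linear in $n$. Minimum $k$-cut-\emph{sets} can be enumerated in polynomial time for every rank \cite{BCW22a,BCW22b}. This does not give a private algorithm, since a cut-set consists of private records and a single hyperedge can change which solutions are optimal. Private minimization of general submodular functions was studied in an online setting in \cite{CaCu18}. That class includes $s$-$t$ cut, so symmetry is essential in Theorem \ref{thm:submod}.

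\subsection{Preliminaries}\label{sec:prelim}

The function $d$ is symmetric and submodular. That is, $d(X)=d(V\setminus X)$ and $d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y)$ for all $X,Y\subseteq V$. We use the following published facts.
\begin{itemize}
\item For fixed $k$, the value $\opt_k$ of a weighted hypergraph can be computed in deterministic polynomial time \cite{CC20}. By (\ref{eq:c}), so can $c(U)$.
\item A submodular function can be minimized in strongly polynomial time over the sets $Y$ with $S\subseteq Y\subseteq V\setminus T$ \cite{Sch00}.
\item Running $j$ algorithms that are $(\eps,\delta)$-private, chosen adaptively, is $(j\eps,j\delta)$-private \cite{DR14}.
\end{itemize}

Given sets $A_1,\dots,A_\ell$, the \emph{exclusive part} of $A_i$ is the set of vertices that lie in $A_i$ and in no other $A_j$.

\begin{lemma}\label{lem:uncross}
Let $h\ge2$ and $\ell=2h-2$. Let $A_1,\dots,A_\ell\subseteq V$ have non-empty exclusive parts, none of which contains $r$. Let $N_j$ be the set of vertices that lie in at least $j$ of the sets $A_i$. Then some union $U$ of $h-1$ exclusive parts satisfies
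\[
2c_h(U)\le\sum_{i=1}^{\ell}d(A_i)-\sum_{j=3}^{\ell}d(N_j).
\]
\end{lemma}

\begin{proof}
Form one $h$-partition from the first $h-1$ exclusive parts and the rest of $V$. Form another in the same way from the last $h-1$ exclusive parts. We show that the sum of their costs is at most the right-hand side, one hyperedge at a time.

For a vertex $v$, let $I(v)=\{i:v\in A_i\}$. Fix a hyperedge $e$, and let $x$ and $y$ be the minimum and maximum of $|I(v)|$ over $v\in e$. The number of sets $A_i$ that cut $e$ is
\[
a=\Big|\bigcup_{v\in e}I(v)\Big|-\Big|\bigcap_{v\in e}I(v)\Big|\ge y-x.
\]
The number of indices $j\ge3$ for which $N_j$ cuts $e$ is $(y-\max\{x,2\})^+$, where $z^+=\max\{z,0\}$. Let $b$ be the number of our two partitions that cut $e$. We need
\[
a\ge b+(y-\max\{x,2\})^+.
\]
This is clear if $b=0$. If $b=1$, then $e$ meets an exclusive part and is not contained in it. So $x\le1$ and $a\ge\max\{1,y-1\}=1+(y-2)^+$. If $b=2$, then $e$ meets two different exclusive parts, so the intersection of the sets $I(v)$ is empty. Hence $a\ge\max\{2,y\}=2+(y-2)^+$.
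\end{proof}

\begin{lemma}\label{lem:pin}
Let $h\ge2$, $Z\subseteq V$, and $R\subseteq Z-r$. Let $\Pc$ be a family of non-empty subsets of $R$. Suppose that $d(Z\setminus P)\le d(Z)$ for all $P\in\Pc$, and that $d(Z\setminus P)\ge d(Z)$ for all other $P\subseteq R$. If $\Pc$ has an inclusion-wise minimal transversal $S$ with $|S|\ge2h-2$, then some $U\subsetneq R$ satisfies $c_h(U)\le d(Z)$. This inequality can be taken to be strict if $d(Z\setminus P)<d(Z)$ for all $P\in\Pc$.
\end{lemma}

\begin{proof}
Let $\ell=2h-2$, and take distinct $u_1,\dots,u_\ell\in S$. By minimality, there are $P_i\in\Pc$ with $P_i\cap S=\{u_i\}$. Put $A_i=(V\setminus Z)\cup P_i$, so that $d(A_i)=d(Z\setminus P_i)\le d(Z)$. The exclusive part of $A_i$ contains $u_i$ and lies in $R$.

For $j\ge3$, let $Q_j$ be the set of vertices that lie in at least $j$ of the sets $P_i$. It misses $S$, so it is not in $\Pc$. Hence $d(N_j)=d(Z\setminus Q_j)\ge d(Z)$. Lemma \ref{lem:uncross} now gives $U\subsetneq R$ with
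\[
2c_h(U)\le\ell\,d(Z)-(\ell-2)\,d(Z)=2d(Z).
\]
The inequality is strict if each $d(A_i)<d(Z)$.
\end{proof}

Taking $h=k$ and $\Pc=\{P\subseteq R:d(Z\setminus P)<d(Z)\}$ gives the following.

\begin{corollary}\label{cor:pin}
Let $Z\subseteq V$ and $R\subseteq Z-r$, and suppose that $c(U)\ge d(Z)$ for all $U\subsetneq R$. Then there is $S\subseteq R$ with $|S|\le2k-3$ such that $d(Z\setminus P)\ge d(Z)$ for all $P\subseteq R\setminus S$.
\end{corollary}

\section{Counting cheap cuts in a container}\label{sec:count}

This section proves the counting bound behind property 3 of Theorem \ref{thm:structure}.

\begin{theorem}\label{thm:count}
Let $W\subseteq V-r$, let $\tau\in\mathbb R$, and let $D$ be a positive integer. Suppose that every $U\subseteq W$ with $c(U)<\tau$ has $|U|>|W|/D$. Then the family $\F=\{X\subseteq W:d(X)<\tau\}$ has at most $n^{8k}(8kD^2)^{8kD}$ members.
\end{theorem}

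We call $X\cap H$ the \emph{trace} of $X$ on $H$. We will apply the next lemma twice.

\begin{lemma}\label{lem:trace}
Let $H_1\subseteq H_2\subseteq W$ and $h\ge2$, and suppose that $c_h(U)\ge\tau$ for all $U\subseteq W\setminus H_1$. Then the members of $\F$ with any given trace on $H_1$ have at most $(|H_2|+1)^{4h}$ different traces on $H_2$.
\end{lemma}

\begin{proof}
Fix the trace $A$ on $H_1$. Let $A'$ be the trace on $H_2$ of some member of $\F$ whose trace on $H_1$ is $A$. Among all subsets of $W$ with trace $A'$ on $H_2$, choose $X$ with $d(X)$ minimum. Then $d(X)<\tau$.

We apply Lemma \ref{lem:pin} with $Z=X$, $R=X\setminus H_1$, and
\[
\Pc=\{P\subseteq R:\ P\cap H_2\ne\emptyset,\ d(X\setminus P)\le d(X)\}.
\]
Its hypothesis holds, since the choice of $X$ gives $d(X\setminus P)\ge d(X)$ whenever $P$ misses $H_2$. The set $R\cap H_2$ is a transversal of $\Pc$, so it contains a minimal transversal $S$. No $U\subseteq R$ has $c_h(U)\le d(X)$, and therefore $|S|\le2h-3$.

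We apply the lemma again with $Z=V\setminus X$ and $R=W\setminus(X\cup H_1)$. By symmetry of $d$, we obtain $T\subseteq H_2\setminus X$ with $|T|\le2h-3$ that meets every $P\subseteq R$ satisfying $P\cap H_2\neq\emptyset$ and $d(X\cup P)\le d(X)$.

Now consider any $Y$ with $Y\cap H_1=A$ and $S\subseteq Y\subseteq W\setminus T$. The set $X$ is one such $Y$. Since $X\setminus Y$ misses $S$ and $H_1$, we have $d(X\cap Y)\ge d(X)$, with strict inequality if $X\setminus Y$ meets $H_2$. Likewise $d(X\cup Y)\ge d(X)$, with strict inequality if $Y\setminus X$ meets $H_2$. Therefore
\[
d(Y)\ge d(X\cap Y)+d(X\cup Y)-d(X)\ge d(X),
\]
and $d(Y)=d(X)$ forces $Y\cap H_2=A'$. Thus $A'$ is the trace on $H_2$ of every such $Y$ that minimizes $d$. So $A'$ is determined by $A$, $S$, and $T$. There are at most $(|H_2|+1)^{2(2h-3)}$ pairs $(S,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
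Let $N=|\F|$, and assume that $N\ge1$. The sets $U\subseteq W$ with $c(U)<\tau$ belong to $\F$, and each contains more than a $1/D$ fraction of $W$. Repeatedly choose a vertex that lies in at least a $1/D$ fraction of those not yet met. After $j$ steps at most $Ne^{-j/D}$ of them remain. So they have a transversal $H\subseteq W$ with $|H|\le D\ln N+1$.

Lemma \ref{lem:trace} with $(H_1,H_2,h)=(H,W,k)$ shows that each trace on $H$ is shared by at most $n^{4k}$ members of $\F$.

To count the traces, let $h=(k-1)D+1\le kD$. We claim that $c_h(U)\ge\tau$ for all $U\subseteq W$. Otherwise, take an $h$-partition of cost less than $\tau$ in which $V\setminus U$ is a part. Keep the $k-1$ smallest of its $(k-1)D$ other parts, and merge the rest with $V\setminus U$. Merging does not raise the cost. The union $U'$ of the kept parts thus has $c(U')<\tau$ and $|U'|\le|W|/D$, a contradiction. Lemma \ref{lem:trace} with $(H_1,H_2)=(\emptyset,H)$ now bounds the number of traces by $(|H|+1)^{4kD}$.

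Writing $x=\ln N$, we have shown that
\[
x\le4k\ln n+4kD\ln(Dx+2).
\]
The inequality $\ln y\le\ln y_0+y/y_0-1$ with $y_0=8kD^2$ bounds the last term by $4kD\ln(8kD^2)+x/2$. Hence $x\le8k\ln n+8kD\ln(8kD^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

We first define the score. Let $\kappa=\gamma/K\le\gamma$. For integers $1\le s\le n-1$, put
\[
\Phi=\min_{U\in\U}\big(c(U)+\kappa\ln|U|\big),\qquad
\tau_s=\Phi-\kappa\ln s+B\gamma.
\]
Let $G_s$ be obtained from $G$ by adding an edge $\{r,v\}$ of weight $\kappa/s$ for every $v\ne r$. We write $d^s$ and $c^s$ for the functions $d$ and $c$ of $G_s$. For $Y\subseteq V-r$,
\[
d^s(Y)=d(Y)+\kappa|Y|/s,\qquad c^s(Y)=c(Y)+\kappa|Y|/s.
\]

An \emph{anchor} is a triple $\alpha=(s,S,T)$ in which $1\le s\le n-1$, the sets $S,T\subseteq V$ are disjoint, $r\in T$, $|S|\le\min\{s,6k\}$, and $|T|\le2k$. There are at most $n^{8k+1}$ anchors, and they do not depend on the hyperedges. The \emph{attachment} of a vertex $v$ to $\alpha$ is
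\[
a_\alpha(v)=\min\{d^s(Y):S\subseteq Y\subseteq V\setminus(T\cup\{v\})\}.
\]
It is $\infty$ exactly when $v\in S$. Let $a^*_\alpha$ be the $(s+1)$-st largest of the $n$ attachments, counted with multiplicity. It is finite because $|S|\le s$. For $X\in\U$, define
\[
\sigma_G(X)=\max_{\alpha=(s,S,T)}\ \min\Big\{\tau_s-c(X),\ \min_{v\in X}a_\alpha(v)-a^*_\alpha\Big\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:structure}]
For property 1, note that the cost of each partition changes by at most $1$ between neighbors. Minima and order statistics preserve this bound. So $c(X)$, $\tau_s$, $a^*_\alpha$, and all finite attachments change by at most $1$, and $\sigma_G(X)$ changes by at most $2$.

For property 2, a positive score gives $c(X)<\tau_s$ for some $s$. Moreover, $\tau_s\le\Phi+B\gamma\le\opt_k(G)+\kappa\ln n+B\gamma$.

Properties 3 and 4 are Lemmas \ref{lem:few} and \ref{lem:exists} below.
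\end{proof}

\begin{lemma}\label{lem:few}
At most $M$ sets have positive score. These sets and their scores can be computed in time polynomial in $M$ and the size of $G$.
\end{lemma}

\begin{proof}
The container of an anchor $\alpha=(s,S,T)$ is $W_\alpha=\{v:a_\alpha(v)>a^*_\alpha\}$. It has at most $s$ vertices. It omits $r$, which has the smallest attachment. If $\sigma_G(X)>0$, then $X$ belongs to
\[
\F_\alpha=\{Y\subseteq W_\alpha:d(Y)<\tau_s\}
\]
for some anchor $\alpha$.

Suppose that $c(U)<\tau_s$. The definition of $\Phi$ gives $\kappa\ln(s/|U|)<B\gamma$, and so $|U|>se^{-BK}\ge|W_\alpha|/D$. Theorem \ref{thm:count} therefore applies to each $\F_\alpha$. The total size of these families is at most $n^{8k+1}\cdot n^{8k}(8kD^2)^{8kD}\le M$.

We turn to the computation. We have $\ln|U|\le\ln s+|U|/s-1$, with equality at $s=|U|$. Hence
\[
\Phi=\min_{1\le s\le n-1}\big(\opt_k(G_s)+\kappa\ln s-\kappa\big),
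\]
which can be computed in polynomial time. Each attachment takes one submodular minimization. We list $\F_\alpha$ by the standard branching method \cite{VY92}. Decide the vertices of $W_\alpha$ one at a time, and abandon a branch when the minimum of $d$ over the consistent subsets of $W_\alpha$ is at least $\tau_s$. Every surviving branch leads to a member of $\F_\alpha$, so this takes polynomial time per member. Finally, we evaluate the score of each listed set in $\U$ from its definition.
\end{proof}

\begin{lemma}\label{lem:exists}
Some $X\in\U$ has $\sigma_G(X)\ge\gamma$.
\end{lemma}

\begin{proof}
Let $U^*$ attain $\Phi$, and put $s=|U^*|$, $t=c(U^*)$, and $m=d^s(U^*)$. Then
\[
\tau_s=t+(2k^2+1)\gamma\qquad\text{and}\qquad m\le t+\kappa.
\]
Let $X$ be an inclusion-wise minimal subset of $U^*$ with $c(X)\le t+2k^2\gamma$. Then $X\in\U$ and $\tau_s-c(X)\ge\gamma$. We will construct an anchor that holds $X$ in its container with margin $\gamma$. The first claim makes $U^*$ a minimum terminal cut of $G_s$.

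\begin{claim}\label{clm:one}
There are $S_1\subseteq U^*$ and $T\subseteq V\setminus U^*$, with $r\in T$, $|S_1|\le2k-3$, and $|T|\le2k-2$, such that $d^s(Y)\ge m$ whenever $S_1\subseteq Y\subseteq V\setminus T$.
\end{claim}

\begin{proof}
For $U\in\U$, put $x=|U|/s$. The choice of $U^*$ gives $c(U)\ge t-\kappa\ln x$. Hence
\[
c^s(U)\ge t+\kappa(x-\ln x)\ge t+\kappa\ge m.
\]
We may therefore apply Corollary \ref{cor:pin} to $G_s$ with $Z=R=U^*$, and call the resulting set $S_1$. We may also apply it with $Z=V\setminus U^*$ and $R=Z-r$. Let $T$ be the resulting set together with $r$. If $S_1\subseteq Y\subseteq V\setminus T$, then $d^s(Y\cap U^*)\ge m$ and $d^s(Y\cup U^*)\ge m$. Submodularity gives $d^s(Y)\ge m$.
\end{proof}

The second claim says that, once a few vertices are fixed, shrinking $X$ cannot lower its cut value by much.

\begin{claim}\label{clm:two}
There is $S_2\subseteq X$ with $|S_2|\le2k-3$ such that $d^s(Y)\ge d^s(X)-\gamma$ whenever $S_2\subseteq Y\subseteq X$.
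\end{claim}

\begin{proof}
By minimality of $X$, every $U\subsetneq X$ has $c(U)>t+2k^2\gamma\ge c(X)\ge d(X)$. Apply Corollary \ref{cor:pin} to $G$ with $Z=R=X$. This gives $S_2$ such that $d(Y)\ge d(X)$ whenever $S_2\subseteq Y\subseteq X$. The added edges contribute at most $\kappa|X|/s\le\gamma$ to $d^s(X)$.
\end{proof}

Call $Y$ \emph{admissible} if $S_1\cup S_2\subseteq Y\subseteq V\setminus T$. Admissible sets are closed under union and intersection, and they satisfy $d^s(Y)\ge m$. By submodularity, any two of them satisfy
\begin{equation}\label{eq:meet}
d^s(Y\cap Y')\le d^s(Y)+d^s(Y')-m.
\end{equation}
Let $S_3\subseteq X$ be an inclusion-wise minimal transversal of
\[
\{X\setminus Y:\ Y\text{ is admissible},\ X\not\subseteq Y,\ d^s(Y)<m+\gamma\}.
\]

\begin{claim}\label{clm:three}
$|S_3|\le2k-3$.
\end{claim}

\begin{proof}
Let $\ell=2k-2$, and suppose that $S_3$ has distinct elements $u_1,\dots,u_\ell$. By minimality, there are admissible sets $Y_i$ with $d^s(Y_i)<m+\gamma$ and $(X\setminus Y_i)\cap S_3=\{u_i\}$. Put $I=\bigcap_iY_i$ and $Z=I\cup X$. Both sets are admissible.

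Repeated use of (\ref{eq:meet}) gives $d^s(I)<m+\ell\gamma$. Since $S_2\subseteq X\cap I$, submodularity and Claim \ref{clm:two} give
\[
d^s(Z)\le d^s(I)+d^s(X)-d^s(X\cap I)<m+(\ell+1)\gamma.
\]
One more use of (\ref{eq:meet}) gives $d^s(Z\cap Y_i)<m+(\ell+2)\gamma$ for every $i$.

Let $A_i=V\setminus(Z\cap Y_i)$. Vertices outside $Z$ lie in all the sets $A_i$, and vertices of $I$ lie in none. So the exclusive part of $A_i$ is a subset of $X$, and it contains $u_i$. For $3\le j\le\ell$, the complement of $N_j$ consists of the vertices that lie in at least $\ell-j+1$ of the sets $Z\cap Y_i$. This complement is admissible, so $d^s(N_j)\ge m$. Lemma \ref{lem:uncross}, applied to $G_s$, gives $U\subsetneq X$ with
\[
2c^s(U)<\ell\big(m+(\ell+2)\gamma\big)-(\ell-2)m=2m+4k(k-1)\gamma.
\]
Thus $c(U)\le c^s(U)<t+\gamma+2k(k-1)\gamma\le t+2k^2\gamma$. This contradicts the minimality of $X$.
\end{proof}

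Let $S=S_1\cup S_2\cup S_3$. Since $S\subseteq U^*$ and $|S|\le6k$, the triple $\alpha=(s,S,T)$ is an anchor.

For $v\notin U^*$, the set $U^*$ shows that $a_\alpha(v)\le m$. So at most $s$ vertices have attachment above $m$, and $a^*_\alpha\le m$.

For $v\in X$, consider any $Y$ with $S\subseteq Y\subseteq V\setminus(T\cup\{v\})$. It is admissible, and $X\setminus Y$ is non-empty and misses $S_3$. The definition of $S_3$ forces $d^s(Y)\ge m+\gamma$. Hence $a_\alpha(v)-a^*_\alpha\ge\gamma$ for all $v\in X$, and $\sigma_G(X)\ge\gamma$.
\end{proof}

\section{Algorithm for private \hkcut}\label{sec:algo}

The algorithm selects one part at a time using the score of Theorem \ref{thm:structure}. It is described in Figure \ref{fig:algo}. We first analyze a single selection.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}\small
\underline{Algorithm Private-Cut$(G,k,\eps,\delta)$}
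\begin{enumerate}
\item Put $\eps_0=\eps/k$, $\delta_0=\delta/k$, and $K=\max\{1,(\ln L)/(2B)\}$, where $L=\ln(1/\delta)$ and $B=2k^2+1$. Let $M$ be as in Theorem \ref{thm:structure}, and put $\gamma=(4/\eps_0)\ln(6M/\delta_0)$.
\item Put $V_k=V$. For $j=k,k-1,\dots,2$:
\begin{enumerate}
\item Let $\sigma$ be the score of $G[V_j]$ for $j$ parts and parameters $\gamma,K$. Its root is the first vertex of $V_j$ in a public ordering.
\item Among the sets $X$ with $\sigma(X)>0$, sample one with probability proportional to $e^{\eps_0\sigma(X)/4}$, and put $V_{j-1}=X$.
\end{enumerate}
\item Return $(V_1,\ V_2\setminus V_1,\ \dots,\ V_k\setminus V_{k-1})$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm in Theorem \ref{thm:upper}.}\label{fig:algo}
\end{figure}

\begin{lemma}\label{lem:select}
Let $0<\eps_0\le1$ and $0<\delta_0\le1$, and put $\gamma=(4/\eps_0)\ln(6M/\delta_0)$. Consider a score that changes by at most $2$ between neighbors. Suppose that, on every input, it is positive on at most $M$ sets and is at least $\gamma$ on some set. Then the sampling rule in step 2(b) is $(\eps_0,\delta_0)$-private.
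\end{lemma}

\begin{proof}
Let $\sigma,\sigma'$ be the scores of two neighbors. Put $w(X)=e^{\eps_0\sigma(X)/4}$ if $\sigma(X)>0$, and $w(X)=0$ otherwise. Define $w'$ from $\sigma'$ in the same way. Let $\Omega,\Omega'$ be the total weights, and let $P,P'$ be the output distributions.

If both scores of $X$ are positive, then $w(X)\le e^{\eps_0/2}w'(X)$. If only $\sigma(X)$ is positive, then $\sigma(X)\le2$ and $w(X)\le e^{\eps_0/2}$. So every family $\A$ satisfies $w(\A)\le e^{\eps_0/2}(w'(\A)+M)$. By symmetry, $\Omega'\le e^{\eps_0/2}(\Omega+M)$. Therefore
\[
P(\A)\le e^{\eps_0/2}\,\frac{P'(\A)\,\Omega'+M}{\Omega}
\le e^{\eps_0}P'(\A)+\big(e^{\eps_0}+e^{\eps_0/2}\big)\frac M\Omega .
\]
Since $\Omega\ge e^{\eps_0\gamma/4}=6M/\delta_0$, the last term is at most $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Each selected set satisfies $j-1\le|V_{j-1}|<|V_j|$. So every round is well defined, and the output is a $k$-partition. The constants $B,D,M$ of Theorem \ref{thm:structure} for $(|V_j|,j)$ are at most those for $(n,k)$.

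We first show privacy. For a fixed set $V_j$, neighboring hypergraphs induce hypergraphs on $V_j$ that are equal or neighbors. By Theorem \ref{thm:structure} and Lemma \ref{lem:select}, each round is $(\eps_0,\delta_0)$-private. Composition shows that the algorithm is $(\eps,\delta)$-private.

Next, we bound the error. Let $E=\gamma(B+(\ln n)/K)$, and let $d_j$ be the cut function of $G[V_j]$. Every selected set has positive score. Property 2 and (\ref{eq:c}) give
\[
d_j(V_{j-1})+\opt_{j-1}(G[V_{j-1}])\le\opt_j(G[V_j])+E.
\]
The cost of the output is $\sum_{j=2}^kd_j(V_{j-1})$. Summing the inequalities bounds it by $\opt_k(G)+(k-1)E$.

It remains to estimate the parameters. The choice of $K$ gives $D=O(\sqrt L)$. Since $L\ge\ln n$, we have
\[
\ln M=O(\ln n+\sqrt L\ln L)=O(L),
\]
and hence $\gamma=O(L/\eps)$. Since $K\ge(\ln L)/(2B)$ and $L\le n$, we get $E=O(L\log n/(\eps\log L))$. Finally, $M=e^{O(L)}$ is polynomial in $1/\delta$, so property 3 gives the running time.
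\end{proof}

\section{Algorithm for symmetric submodular functions}\label{sec:submod}

We run the same algorithm with $k=2$ and with $f$ in place of $d$. Only two of the arguments above used the hyperedges in an essential way, and both have short replacements.

\begin{proof}[Proof of Theorem \ref{thm:submod}]
Put $d=f$. Put $c(U)=c_2(U)=f(U)$ for non-empty $U\subseteq V-r$, and $c(\emptyset)=\infty$. By symmetry, the minimum of $c$ is the minimum of $f$ over non-empty proper subsets. Symmetry and submodularity imply
\begin{equation}\label{eq:posi}
f(A_1\setminus A_2)+f(A_2\setminus A_1)\le f(A_1)+f(A_2).
\end{equation}
This gives Lemma \ref{lem:uncross} for $h=2$. Hence Lemma \ref{lem:pin}, Corollary \ref{cor:pin}, and Lemma \ref{lem:trace} hold for $h=k=2$ with the same proofs.

The proof of Theorem \ref{thm:count} used a larger value of $h$ to count traces, so we count them differently. The inclusion-wise minimal non-empty members of $\F$ are pairwise disjoint. Indeed, if two of them met, then by (\ref{eq:posi}) one of their differences would be a smaller non-empty member of $\F$. Each of them has more than $|W|/D$ elements, so there are fewer than $D$ of them. Let $H$ consist of one element from each. Then $H$ meets every $U\subseteq W$ with $c(U)<\tau$. Lemma \ref{lem:trace} with $(H_1,H_2,h)=(H,W,2)$ gives $|\F|\le2^Dn^8$, which is within the bound of Theorem \ref{thm:count}.

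Let $d^s$ be the sum of $f$ and the cut function of the added edges. It is again symmetric and submodular, so Sections \ref{sec:structure} and \ref{sec:algo} apply unchanged. The value $\opt_2(G_s)$ becomes the minimum of $d^s$ over non-empty subsets of $V-r$, which takes $n-1$ submodular minimizations.
\end{proof}

\section{A lower bound on the error}\label{sec:lower}

In this section we prove Theorem \ref{thm:lower}. We use the following consequence of iterating the definition of privacy. If $G$ and $G'$ are joined by at most $g$ steps between neighbors, then
\begin{equation}\label{eq:group}
\Pr[\mathcal M(G)\in\A]\le e^{g\eps}\big(\Pr[\mathcal M(G')\in\A]+g\delta\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to treat $k=2$. For larger $k$, take an instance on $n-k+2$ vertices and add $k-2$ isolated vertices. Every $k$-partition splits the original vertices, and so it yields a cut of the original instance of no greater cost. Thus we may assume that $\mathcal M$ outputs a set $\emptyset\ne X\subsetneq V$.

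Put
\[
\Delta=\min\{\lfloor\log_2(1/\delta)\rfloor,\lfloor n/2\rfloor\},\qquad
N=\min\{n,2^{\Delta/8}\},\qquad
\mu=\left\lfloor\frac{\Delta}{48\eps}\right\rfloor.
\]
Let $h$ be the largest integer with $2\Delta^h\le N$. Since $\delta\le1/n$, we have $\Delta\ge\log_2n-1$. For large $n$, this gives $2\Delta\le N$ and $N\ge(n/2)^{1/8}$. It follows that $h\ge1$ and $h\ge\ln(N/2)/(2\ln\Delta)$. Since $\Delta=\Theta(L)$, we get
\[
\mu h=\Omega\left(\frac{L\log n}{\eps\log L}\right).
\]

Consider a tree whose top node, at depth $0$, has two children. Every node at depth $1,\dots,h$ has $\Delta$ children, and we call these nodes \emph{inner}. The tree has $2\Delta^h\le n$ leaves and at most $N$ inner nodes. Fix a partition of $V$ into $2\Delta^h$ non-empty blocks, and let $\pi$ be a bijection from the leaves to the blocks. For a node $u$, let $V_u$ be the union of the blocks at the leaves of its subtree. The hypergraph $G_\pi$ has a hyperedge $V_u$ of weight $\mu$ for every inner node $u$. The two children of the top node give a cut of cost $0$.

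\begin{claim}\label{clm:siblings}
If $\emptyset\ne X\subsetneq V$ has $d(X)<\mu h$ in $G_\pi$, then there are sibling inner nodes $a,b$ with $X\cap(V_a\cup V_b)=V_a$.
\end{claim}

\begin{proof}
Call a node $u$ \emph{split} if $V_u$ meets both $X$ and $V\setminus X$. The top node is split, and all ancestors of a split node are split. A split node at depth $h$ or more would give $h$ split inner nodes, and hence $d(X)\ge\mu h$. So a deepest split node has depth at most $h-1$. Its children are inner and are not split. One of them has its vertex set inside $X$, and another has its vertex set outside $X$.
\end{proof}

\begin{claim}\label{clm:pair}
Fix sibling inner nodes $a,b$. If $\pi$ is uniformly random and $X=\mathcal M(G_\pi)$, then
\[
\Pr[X\cap(V_a\cup V_b)=V_a]\le\Delta\,2^{-3\Delta/8}.
\]
\end{claim}

\begin{proof}
The $2\Delta$ subtrees rooted at the children of $a$ and $b$ are isomorphic. Permuting them acts on the bijections $\pi$. We condition on the orbit of $\pi$ under this action, and we fix one hypergraph $G_0$ from the orbit.

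Within the orbit, the set $Q=V_a\cup V_b$ is fixed, and $V_a$ is uniformly distributed over $\binom{2\Delta}{\Delta}\ge2^\Delta$ subsets of $Q$. All hyperedges other than $V_a$ and $V_b$ are the same throughout the orbit. So each $G_\pi$ in the orbit is at most $g=4\mu$ steps from $G_0$.

For different values of $V_a$, the events $\mathcal M(G_0)\cap Q=V_a$ are disjoint. Their average probability is thus at most $2^{-\Delta}$. By (\ref{eq:group}), the conditional probability that we want to bound is at most $e^{g\eps}(2^{-\Delta}+g\delta)$. Finally, $e^{g\eps}\le e^{\Delta/12}\le2^{\Delta/8}$, and $\delta\le\eps^2$ gives
\[
g\delta\le\frac{\Delta}{12}\cdot\frac{\delta}{\eps}\le\frac{\Delta}{12}\sqrt\delta\le\frac{\Delta}{12}\,2^{-\Delta/2}.
\]
Together these bounds prove the claim.
\end{proof}

There are at most $N^2\le2^{\Delta/4}$ ordered pairs of inner nodes. By the two claims, for uniformly random $\pi$, the output has cost less than $\mu h$ with probability at most $\Delta\,2^{-\Delta/8}$. This is at most $1/2$ for large $n$. Hence, for some fixed $\pi$, the error on $G_\pi$ is at least $\mu h$ with probability at least $1/2$.
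\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined the optimal additive error of private \hkcut{} for every fixed $k$, for $\eps\le1$ and $\delta\le\min\{1/n,\eps^2\}$. For $k=2$, the same bound holds for symmetric submodular functions. A polynomial bound on the number of near-minimum cuts turns out to be unnecessary for polylogarithmic error. A small and stable set of near-optimal solutions is enough.

Our bounds are tight only up to factors that depend on $k$. The right dependence on $k$, which is linear for graphs \cite{CDFZ24}, remains open. Our running time is a large polynomial even for $k=2$, and it grows as $\delta$ decreases. Can the optimal error be achieved with a small number of minimum cut computations? It would also be interesting to know whether the same error is achievable when the objective is the largest cut value of a part.

\end{document}
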